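\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\G}{{\sf G}}
\newcommand{\HH}{{\sf H}}
\newcommand{\K}{{\sf K}}
\newcommand{\e}{{\sf e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Invariant neighborhoods and the one-sided Tauberian theorem\\ in group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally compact group $\G$ has the one-sided Wiener property if every proper closed left ideal of $L^1(\G)$ is annihilated by a nonzero positive definite function. We show that this happens exactly when $L^1(\G)$ is symmetric and $\G$ has small invariant neighborhoods. This extends to all locally compact groups a characterization that goes back to Leptin in the connected case. With no symmetry assumption, we prove that $\G$ has small invariant neighborhoods if and only if every proper closed left ideal lies in a maximal modular left ideal. On every second countable group without small invariant neighborhoods, we construct a function $f\in L^1(\G)$ that is injective in all unitary representations, although the equation $f*\eta=0$ has a nonzero solution belonging to $L^p(\G)$ for all $p>2$.
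\end{abstract}

\section{Introduction}

Wiener's Tauberian theorem \cite{Wi32} says that the translates of a function $f\in L^1(\mathbb R)$ span a dense subspace whenever its Fourier transform has no zeros. In the language of ideals, every proper closed ideal of $L^1(\mathbb R)$ is annihilated by a character. The theorem holds on all locally compact abelian groups, and finding its range of validity among the other groups is one of the old problems of abstract harmonic analysis.

On a non-abelian group one has to decide which translates to use. Translating on both sides leads to two-sided ideals and to the Wiener property of \cite{Le76}. This property holds for symmetric groups of polynomial growth \cite{Lu79} and fails for many groups with a Gelfand pair \cite{CW26}. Even its weak form fails for a four-dimensional solvable Lie group \cite{Ru02}. A convolution equation $f*\eta=0$, however, only involves the left translates of $f$. This leads to the following property, studied by Leptin in \cite{Le79}: a locally compact group $\G$ has the \emph{one-sided Wiener property} if every proper closed left ideal of $L^1(\G)$ is annihilated by a nonzero continuous positive definite function. The problem is to determine which groups have it.

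Our main result answers this question. Recall that $\G$ is a \emph{SIN group} (it has small invariant neighborhoods) if every neighborhood of the identity contains a conjugation-invariant one, and that $L^1(\G)$ is \emph{symmetric} if $1+f^**f$ is invertible in the unitization for every $f\in L^1(\G)$.

\begin{thm}\label{main}
A locally compact group $\G$ has the one-sided Wiener property if and only if $\G$ is a SIN group and $L^1(\G)$ is symmetric.
\end{thm}

The closest earlier result is that of Leptin \cite{Le79}, according to which a connected group has the property precisely when it is the direct product of a vector group and a compact group. Weit \cite{We80} treated the Euclidean motion group, and Henrichs \cite{He80} related the property to the extension of positive definite functions from subgroups. The sufficiency of our two conditions and the necessity of symmetry follow from classical arguments, and we claim no novelty for them. What is new is that small invariant neighborhoods are necessary for every locally compact group. For a discrete group the one-sided Wiener property is a restatement of symmetry, and we do not address the separate problem of deciding which groups are symmetric.

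Small invariant neighborhoods can also be characterized on their own, with no reference to the involution. Below, a uniformly continuous function is one that is uniformly continuous for both the left and the right uniform structure.

\begin{thm}\label{main2}
For a locally compact group $\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\G$ is a SIN group.
\item[(ii)] Every proper closed left ideal of $L^1(\G)$ is contained in a maximal modular left ideal.
\item[(iii)] Every nonzero weak$^*$-closed subspace of $L^\infty(\G)$ that is invariant under left translations contains a nonzero uniformly continuous function.
\item[(iv)] No proper closed left ideal contains a (possibly unbounded) left approximate identity for $L^1(\G)$.
\end{enumerate}
\end{thm}

When $\G$ is second countable, a single function witnesses the failure of the Tauberian theorem, and the failure persists for every exponent up to the critical value $2$.

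\begin{thm}\label{main3}
Let $\G$ be a second countable locally compact group that is not SIN. There exist $f=f^*\in L^1(\G)$ and a nonzero function $\eta\in C_0(\G)\cap\bigcap_{p>2}L^p(\G)$ such that
\begin{enumerate}
\item[(a)] $\pi(f)$ is positive and injective for every unitary representation $\pi$ of $\G$;
\item[(b)] $f*\eta=0$.
\end{enumerate}
If $\G$ is unimodular, we can take $f\in L^1(\G)\cap C_0(\G)$. In that case, for $1\le q<\infty$, the left translates of $f$ span a dense subspace of $L^q(\G)$ if and only if $q\geq2$.
\end{thm}

The difficulty in this generality is that neither the structure of $\G$ nor its unitary dual is available, so we work directly from the definition of a SIN group. If $\G$ is not SIN, there are elements $v$ close to the identity with conjugates $w=g^{-1}vg$ far from it. The identity
$$
\delta_g*(1-\delta_w)=(1-\delta_v)*\delta_g
$$
shows that translation by $g$ turns $\xi-\delta_w*\xi$ into a function that is almost annihilated by any prescribed element of $L^1(\G)$. We use such functions to correct the errors in infinitely many convolution equations, one at a time, while barely disturbing the other equations. This method of solving bilinear equations by successive, almost independent corrections comes from S.~Brown's work on invariant subspaces \cite{Br78} and from the theory of dual algebras \cite{BFP85}.

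The paper is organized as follows. Section \ref{prelim} fixes notation and reduces the problem to second countable groups. Section \ref{sin} contains the classical half of the argument. In Section \ref{nonsin} we carry out the construction and prove Theorems \ref{main} and \ref{main2}. Section \ref{cons} contains the proof of Theorem \ref{main3} and specializes the results to several classes of groups.

\section{Preliminaries}\label{prelim}

Throughout, $\G$ is a Hausdorff locally compact group with identity $\e$ and left Haar measure ${\rm d}x$. We regard $L^1(\G)$ as an ideal of the measure algebra $M(\G)$, whose unit is $1=\delta_\e$. Measures act on functions by
$$
(\mu*\eta)(x)=\int_\G\eta(y^{-1}x)\dd\mu(y),
$$
so $\delta_g*\eta$ is the left translate of $\eta$ by $g$. For $f\in L^1(\G)$, the maps $g\mapsto\delta_g*f$ and $g\mapsto f*\delta_g$ are norm continuous. We write $g_j\to\infty$ when a sequence eventually leaves every compact set.

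The closed left ideals of $L^1(\G)$ are its closed subspaces that are invariant under left translations. They correspond bijectively to the weak$^*$-closed, left translation invariant subspaces of $L^\infty(\G)$ through
$$
L\longmapsto L^\perp=\Big\{\varphi\in L^\infty(\G)\ \Big|\ \int_\G f(x)\varphi(x)\dd x=0\text{ for all }f\in L\Big\}.
$$
If $\check\varphi(x)=\varphi(x^{-1})$, then
\begin{equation}\label{duality}
(f*\check\varphi)(x)=\int_\G f(xy)\varphi(y)\dd y.
\end{equation}
Thus $\varphi\in L^\perp$ if and only if $f*\check\varphi=0$ for every $f\in L$. Under this duality, the bounded positive functionals on $L^1(\G)$ are the continuous positive definite functions. These have the form $\langle\pi(\cdot)z,z\rangle$ for a unitary representation $\pi$, so they are uniformly continuous.

\begin{defn}
A \emph{$\G$-module} is a Banach space $F$ with a strongly continuous action of $\G$ by linear isometries. For $\mu\in M(\G)$ and $z\in F$ we put $\mu\cdot z=\int_\G g\cdot z\dd\mu(g)$, so that $\norm{\mu\cdot z}\le\norm\mu\norm z$.
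\end{defn}

Unitary representations are $\G$-modules. Under left translations, so are $C_0(\G)$, the spaces $L^p(\G)$ with $1\le p<\infty$, and the quotients of $L^1(\G)$ by closed left ideals.

\begin{defn}
A left ideal $L\subset L^1(\G)$ is \emph{strongly dense} if $z\in\overline{L\cdot z}$ for every vector $z$ of every $\G$-module.
\end{defn}

\begin{lem}\label{strong}
Let $L$ be a strongly dense closed left ideal of $L^1(\G)$. Then
\begin{enumerate}
\item[(i)] $L$ is contained in no maximal modular left ideal;
\item[(ii)] $L^\perp$ contains no nonzero uniformly continuous function;
\item[(iii)] $L$ contains a left approximate identity for $L^1(\G)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i)} Let $M$ be a maximal modular left ideal and choose $b$ with $f*b-f\in M$ for all $f\in L^1(\G)$. Then $M$ is closed, and $b+M$ is a nonzero vector of the $\G$-module $L^1(\G)/M$ that is annihilated by $M$. Hence $L\not\subset M$.

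\emph{(ii)} The bounded uniformly continuous functions form a $\G$-module under left translations, and this module is stable under $\varphi\mapsto\check\varphi$. If $\varphi\in L^\perp$ belongs to it, then $L*\check\varphi=0$, so $\check\varphi=0$.

\emph{(iii)} Apply the definition to the vectors $(f_1,\dots,f_r)$ of the modules $L^1(\G)^r$.
\end{proof}

Our goal is therefore to find a proper, closed, strongly dense left ideal whenever $\G$ is not SIN. The next lemma shows that it is enough to do this for second countable groups. Its first part is known (cf.\ \cite{IRSW92}), and we include the short argument.

\begin{lem}\label{reduction}
\begin{enumerate}
\item[(i)] If $\G$ is not SIN, there are an open subgroup $\HH\subset\G$ and a compact normal subgroup $\K$ of $\HH$ such that $\HH/\K$ is second countable and not SIN.
\item[(ii)] For such $\HH$ and $\K$, if $L^1(\HH/\K)$ has a proper, closed, strongly dense left ideal, then so does $L^1(\G)$.
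\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i)} Let $U$ be a compact neighborhood of $\e$ that contains no invariant neighborhood, and let $O_g=\G\setminus gUg^{-1}$. Then $\e$ lies in the closure of the open set $O=\bigcup_{g\in\G}O_g$. Take a maximal family of pairwise disjoint, nonempty open subsets of $U$, each contained in some $O_g$. The family is countable, because $U$ has finite Haar measure, and its union is dense in $O\cap{\rm int}(U)$. So there is a countable set $D\subset\G$ such that $\e$ lies in the closure of $\bigcup_{g\in D}O_g$. The subgroup $\HH$ generated by $U\cup D$ is open and $\sigma$-compact, and $U$ contains no $\HH$-invariant neighborhood of $\e$.

Choose a neighborhood $V$ of $\e$ with $V^2\subset U$. By the Kakutani--Kodaira theorem \cite[Theorem 8.7]{HR79}, $V$ contains a compact normal subgroup $\K$ of $\HH$ with $\HH/\K$ second countable. If $\HH/\K$ were SIN, the set $V\K\subset U$ would contain an $\HH$-invariant neighborhood of $\e$.

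\emph{(ii)} The normalized Haar measure $m_\K$ is a central idempotent of $M(\HH)$, and we identify $L^1(\HH/\K)$ with $m_\K*L^1(\HH)$. If $L_0$ is the given ideal, then
$$
L_1=L_0\oplus(1-m_\K)*L^1(\HH)
$$
is a proper closed left ideal of $L^1(\HH)$. Let $z$ be a vector of an $\HH$-module. The $\K$-fixed vectors form an $\HH/\K$-module, so $m_\K\cdot z$ lies in the closure of $L_0\cdot(m_\K\cdot z)=L_0\cdot z$. Using an approximate identity, we also get $(1-m_\K)\cdot z\in\overline{L_1\cdot z}$. Hence $L_1$ is strongly dense. Finally,
$$
L=\{f\in L^1(\G)\mid(\delta_g*f)|_\HH\in L_1\text{ for all }g\in\G\}
$$
is a closed left ideal with $L\cap L^1(\HH)=L_1$. It is therefore proper and strongly dense.
\end{proof}

\section{Groups with small invariant neighborhoods}\label{sin}

The arguments of this section are classical, and we give them so that the proofs of the main theorems are complete. They rest on two known facts.
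\begin{itemize}
\item The center $Z(L^1(\G))$ is a regular, Tauberian commutative Banach algebra \cite{LM74}. Here Tauberian means that the elements with compactly supported Gelfand transform are dense.
\item In a unital symmetric Banach $^*$-algebra with isometric involution, every proper left ideal is annihilated by a state \cite[Section 4.7]{Ri60}.
\end{itemize}

\begin{prop}\label{positive}
Let $\G$ be a SIN group and let $L$ be a proper closed left ideal of $L^1(\G)$. Then $L$ is contained in a maximal modular left ideal, and $L$ contains no left approximate identity for $L^1(\G)$. If $L^1(\G)$ is symmetric, then $L$ is annihilated by a nonzero continuous positive definite function.
\end{prop}

\begin{proof}
The normalized indicator functions of the compact invariant neighborhoods form a central approximate identity. Since $L$ is proper and closed, it does not contain $Z(L^1(\G))$. So there is a central element $a\notin L$ with compactly supported Gelfand transform. By regularity, there is a central $b$ whose Gelfand transform equals $1$ on that support. The center has a faithful $^*$-representation, so it is semisimple, and therefore $a*b=a$.

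If $(f_\alpha)\subset L$ were a left approximate identity, we would get $a=\lim f_\alpha*a=\lim a*f_\alpha\in L$, which is false.

Let $\mathfrak A=L^1(\G)\oplus\mathbb C1$ be the unitization and consider its left ideal $J=L+\mathfrak A*(1-b)$. It is proper, because multiplying an identity $1=l+x*(1-b)$ by $a$ would give $a=a*l\in L$. In particular $b\notin J$, so $J\cap L^1(\G)$ is a proper modular left ideal. It contains $L$ and is contained in a maximal modular left ideal.

If $L^1(\G)$ is symmetric, then so is $\mathfrak A$, and some state $\omega$ of $\mathfrak A$ vanishes on $J$. Since $\omega(b)=\omega(1)=1$, the restriction of $\omega$ to $L^1(\G)$ is a nonzero bounded positive functional that annihilates $L$.
\end{proof}

\begin{lem}\label{symmetry}
If a locally compact group $\G$ has the one-sided Wiener property, then $L^1(\G)$ is symmetric.
\end{lem}

\begin{proof}
Suppose that $1+f^**f$ is not invertible. Being self-adjoint, it is not left invertible, so the modular left ideal $L^1(\G)*(1+f^**f)$ is proper and has proper closure. If $\langle\pi(\cdot)z,z\rangle$ annihilates this ideal, an approximate identity gives $\norm z^2+\norm{\pi(f)z}^2=0$. Hence no nonzero positive definite function annihilates it.
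\end{proof}

\section{A strongly dense left ideal}\label{nonsin}

Until the proofs of the main theorems at the end of this section, $\G$ is second countable and not SIN. We fix nonnegative functions $u_m\in C_{\rm c}(\G)$, $m\geq1$, with integral $1$ and supports shrinking to $\{\e\}$. They form a two-sided approximate identity for $L^1(\G)$, and $u_m\cdot z\to z$ for every vector $z$ of every $\G$-module.

\begin{lem}\label{cases}
There are sequences $v_j\to\e$ and $g_j\to\infty$ in $\G$ such that the elements $w_j=g_j^{-1}v_jg_j$ satisfy one of the following conditions.
\begin{enumerate}
\item[(A)] $w_j\to w$, where $w\neq\e$ generates a relatively compact subgroup.
\item[(B)] $w_j\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a compact neighborhood of $\e$ that contains no invariant neighborhood. Since $\bigcap_ggUg^{-1}$ is not a neighborhood of $\e$, there are $v_j\to\e$ and $g_j\in\G$ with $w_j\notin U$. After passing to a subsequence, either $w_j\to\infty$ or $w_j\to w\neq\e$.

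Suppose that $w_j\to w$ and that $w$ does not generate a relatively compact subgroup. Choose integers $k_i$ with $w^{k_i}\to\infty$. Then choose $j_i$ so large that $v_{j_i}^{k_i}\to\e$ and $w_{j_i}^{k_i}\in w^{k_i}U$. The sequences $v_{j_i}^{k_i}$ and $g_{j_i}$ satisfy (B).

In both cases $g_j\to\infty$, since along a convergent subsequence of $(g_j)$ we would have $w_j\to\e$.
\end{proof}

Let $X=C_0(\G)\cap L^2(\G)$, with the norm $\norm\xi_X=\norm\xi_\infty+\norm\xi_2$. It is a $\G$-module under left translations.

\begin{defn}
A \emph{function module} is a subspace $E\subset X$ that contains a nonzero function of compact support and is a $\G$-module under left translations for some norm $\norm\cdot_E\geq\norm\cdot_X$. A sequence $(\zeta_j)$ in $E$ is \emph{evanescent} if
\begin{enumerate}
\item[(i)] each $\zeta_j$ has compact support, and every compact set meets only finitely many of these supports;
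\item[(ii)] $\norm{f*\zeta_j}_E\to0$ for every $f\in L^1(\G)$.
\end{enumerate}
\end{defn}

In a function module the integrated action of $M(\G)$ is convolution. The next lemma says that, in a suitable function module, every vector can be approximately recovered from an evanescent sequence.

\begin{lem}\label{hide}
Let $k=256$. There is a function module $E$ with the following property. For every $\xi\in E$ there are an evanescent sequence $(\omega_j)$ with $\norm{\omega_j}_E\le2\norm\xi_E$ and measures $\beta_j\in M(\G)$ with $\norm{\beta_j}\le1$, such that
\begin{equation}\label{recover}
\Big\|\xi-\frac1k\sum_{j\in S}\beta_j*\omega_j\Big\|_E\le\frac18\norm\xi_E
\end{equation}
for every set $S$ of $k$ indices.
\end{lem}

\begin{proof}
We take the sequences of Lemma \ref{cases} and treat the two cases separately. The property is trivial for $\xi=0$, so we only consider $\xi\neq0$.

\emph{Case (A).} Let $C$ be the closure of the subgroup generated by $w$, and let $\chi$ be a character of this compact abelian group with $\chi(w)\neq1$. If $m_C$ is the normalized Haar measure of $C$, the measure $\varrho=\overline\chi\,m_C$ satisfies
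$$
\norm\varrho=1,\qquad\varrho*\varrho=\varrho,\qquad\delta_w*\varrho=\chi(w)\varrho.
$$
Choose $\xi_0\in\varrho*C_{\rm c}(\G)$ with $\norm{\xi_0}_X=1$, and put
$$
E=L^1(\G)*\xi_0,\qquad\norm\xi_E=\inf\{\norm x_1\mid x\in L^1(\G),\ x*\xi_0=\xi\}.
$$
This is the quotient of $L^1(\G)$ by a closed left ideal, its norm dominates $\norm\cdot_X$, and it contains the compactly supported functions $u_m*\xi_0$, which are nonzero for large $m$. So $E$ is a function module.

Given $\xi\in E$, write $\xi=x*\xi_0=x*\varrho*\xi_0$ with $\norm x_1\le2\norm\xi_E$. Choose $m$ so that $h=\varrho*u_m$ satisfies $\norm{x*h-x*\varrho}_1\le\frac18\norm\xi_E$. Define
$$
\omega_j=\norm x_1\,\delta_{g_j}*h*\xi_0,\qquad\beta_j=\norm x_1^{-1}\,x*\delta_{g_j^{-1}}.
$$
The norm bounds are immediate. Since $\beta_j*\omega_j=x*h*\xi_0$ for every $j$, we get \eqref{recover}. The supports of the $\omega_j$ are the translates by $g_j$ of a fixed compact set, so they leave every compact set. Finally, the relations $\delta_w*h=\chi(w)h$ and $g_jw_j=v_jg_j$ give, for $f\in L^1(\G)$,
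$$
(1-\chi(w))\,f*\delta_{g_j}*h=(f-f*\delta_{v_j})*\delta_{g_j}*h+f*\delta_{g_j}*(\delta_{w_j}*h-\delta_w*h).
$$
Both terms on the right tend to $0$ in $L^1(\G)$. Hence $\norm{f*\omega_j}_E\le\norm x_1\norm{f*\delta_{g_j}*h}_1\to0$.

\emph{Case (B).} Take $E=X$. Multiplying $\xi$ by a cutoff function, we obtain $\xi'\in C_{\rm c}(\G)$ with $\norm{\xi'}_X\le\norm\xi_X$ and $\norm{\xi-\xi'}_X\le\frac1{16}\norm\xi_X$. Since $w_j\to\infty$, we may pass to a subsequence along which the functions $\delta_{w_j}*\xi'$ have pairwise disjoint supports. Define
$$
\omega_j=(1-\delta_{v_j})*\delta_{g_j}*\xi',\qquad\beta_j=\delta_{g_j^{-1}}.
$$
The norm bounds are again immediate. The sequence $(\omega_j)$ is evanescent, because $g_j\to\infty$, $v_jg_j\to\infty$ and $\norm{f*\omega_j}_X\le\norm{f-f*\delta_{v_j}}_1\norm{\xi'}_X$. Moreover $\beta_j*\omega_j=\xi'-\delta_{w_j}*\xi'$, and the disjointness of the supports gives
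$$
\Big\|\frac1k\sum_{j\in S}\delta_{w_j}*\xi'\Big\|_X=\frac1k\norm{\xi'}_\infty+\frac1{\sqrt k}\norm{\xi'}_2\le\frac1{16}\norm\xi_X.
$$
This proves \eqref{recover}.
\end{proof}

We fix the module $E$ from now on. We next replace the average in \eqref{recover} by a single product $y*\zeta$, in which each factor is almost annihilated by anything chosen in advance. This is the form needed for the iteration.

\begin{lem}\label{key}
For every $\xi\in E$ there are an evanescent sequence $(\zeta_n)$ in $E$ and a sequence $(y_n)$ in $L^1(\G)$ such that
\begin{enumerate}
\item[(i)] $\norm{\zeta_n}_E\le2k\norm\xi_E$ and $\norm{y_n}_1\le2$;
\item[(ii)] $y_n\cdot z\to0$ for every vector $z$ of every $\G$-module;
\item[(iii)] $\norm{\xi-y_n*\zeta_n}_E\le\frac14\norm\xi_E$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi=0$, take both sequences to be zero. Otherwise let $(\omega_j)$ and $(\beta_j)$ be as in Lemma \ref{hide}, and put $\theta=\norm\xi_E/(16k)$.

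Fix $n$ and set $m_0=j_0=n$. For $l=1,\dots,k$ in turn, first use evanescence to choose $j_l>j_{l-1}$ with
$$
\norm{u_{m_i}*\omega_{j_l}}_E\le\theta\qquad\text{for }0\le i<l,
$$
and then choose $m_l>m_{l-1}$ with
$$
\norm{u_{m_l}*\omega_{j_i}-\omega_{j_i}}_E\le\theta\qquad\text{for }1\le i\le l.
$$
Put $d_i=u_{m_i}-u_{m_{i-1}}$. By these inequalities, $d_i*\omega_{j_l}$ is within $2\theta$ of $\omega_{j_l}$ when $i=l$, and within $2\theta$ of $0$ when $i\neq l$. Define
$$
\zeta_n=\sum_{l=1}^k\omega_{j_l},\qquad y_n=\frac1k\sum_{i=1}^k\beta_{j_i}*d_i.
$$
Then \emph{(i)} holds, and $(\zeta_n)$ is evanescent because all the indices $j_l$ exceed $n$. Part \emph{(ii)} follows from the estimate $\norm{y_n\cdot z}\le2\sup_{m\geq n}\norm{u_m\cdot z-z}$. Finally, $\norm{d_i*\zeta_n-\omega_{j_i}}_E\le2k\theta$ for every $i$, so \eqref{recover} gives
$$
\norm{\xi-y_n*\zeta_n}_E\le\tfrac18\norm\xi_E+2k\theta=\tfrac14\norm\xi_E,
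$$
which is \emph{(iii)}.
\end{proof}

We now construct a function $\eta$ such that every smoothing $u_m*\eta$ can be recovered from $\eta$ in infinitely many almost independent ways. The numbers $\varepsilon_i$ below measure the sizes of these copies. We will take $\varepsilon_i=1$ for Theorem \ref{main2} and $\varepsilon_i=i^{-1/2}$ for Theorem \ref{main3}.

\begin{prop}\label{construction}
Let $(\varepsilon_i)_{i\geq1}$ be a sequence in $(0,1]$. There exist a nonzero bounded continuous function $\eta$ on $\G$, numbers $c_m>0$ and elements $y_{m,i,s}\in L^1(\G)$ of norm at most $2$, indexed by $m,i\geq1$ and $s\geq0$, with the following properties.
\begin{enumerate}
\item[(a)] For all $m,i\geq1$ we have $x_{m,i}*\eta=0$, where
\begin{equation}\label{relations}
x_{m,i}=\varepsilon_ic_mu_m-\sum_{s=0}^\infty2^{-s}y_{m,i,s}.
\end{equation}
\item[(b)] If $z$ is a vector of a $\G$-module and $\theta>0$, then $\norm{y_{m,i,s}\cdot z}\le\theta$ for all but finitely many triples $(m,i,s)$.
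\item[(c)] If $z$ is a vector of a unitary representation $\pi$, then $\sum_{m,i,s}\norm{\pi(y_{m,i,s})z}^2\le5\norm z^2$.
\item[(d)] If $2\le p<\infty$ and $\sum_i\varepsilon_i^p<\infty$, then $\eta\in L^p(\G)\cap C_0(\G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate the triples $(m,i,s)$ as $t_1,t_2,\dots$ in such a way that $(m,i,s)$ always precedes $(m,i,s+1)$, and write $y_n$ for $y_{t_n}$. Let $M_n$ be the set of first coordinates of $t_1,\dots,t_n$, and let $s_n(m,i)$ be the number of triples among them that begin with $(m,i)$. Fix compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $\G$, and a nonzero function $\eta_0\in E$ of compact support.

At step $n$ we choose $y_n\in L^1(\G)$ of norm at most $2$ and a compactly supported $\zeta_n\in E$. We also choose $c_m$ if $m$ enters $M_n$ at that step. We put
$$
\eta_n=\eta_{n-1}+\zeta_n,\qquad x^{(n)}_{m,i}=\varepsilon_ic_mu_m-\sum_{0\le s<s_n(m,i)}2^{-s}y_{m,i,s},
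$$
and we require the following conditions.
\begin{enumerate}
\item[(1)] $\norm{c_mu_m*\eta_n}_E<2^{-m}$ for all $m\in M_n$.
\item[(2)] $\norm{x^{(n)}_{m,i}*\eta_n}_E<\varepsilon_i\,2^{-m}\,4^{-s_n(m,i)}$ for all $m\in M_n$ and $i\geq1$.
\item[(3)] The support of $\zeta_n$ is disjoint from $K_n\cup{\rm Supp}(\eta_{n-1})$. If $t_n=(m,i,s)$, then $\norm{\zeta_n}_E\le2k\,\varepsilon_i\,2^{-m-s}$.
\item[(4)] $\norm{y_n*u_l}_1\le2^{-n}$ for $l\le n$, and $\norm{y_n*y_l^*}_1\le2^{-n}$ for $l<n$.
\end{enumerate}
For a pair $(m,i)$ with $s_n(m,i)=0$, condition (2) follows from (1). So only finitely many inequalities have to be secured at each step.

Suppose that the steps before $n$ have been carried out, and let $t_n=(m,i,s)$, so that $s_{n-1}(m,i)=s$. If $m\notin M_{n-1}$, choose $c_m>0$ so small that $\norm{c_mu_m*\eta_{n-1}}_E<2^{-m}$. In either case, the elements $x=x^{(n-1)}_{m,i}$ and $r=x*\eta_{n-1}$ satisfy
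$$
\norm r_E<\varepsilon_i\,2^{-m}\,4^{-s}.
$$
Apply Lemma \ref{key} to $\xi=2^sr$ and call the resulting sequences $(\zeta_j')$ and $(y_j')$. We claim that $\zeta_n=\zeta_j'$ and $y_n=y_j'$ satisfy (1)--(4) when $j$ is large.

Condition (3) follows from evanescence and Lemma \ref{key}\emph{(i)}. Condition (4) follows from Lemma \ref{key}\emph{(ii)}, applied to the module $L^1(\G)$. For the pair $(m,i)$, the element to be estimated in (2) is
$$
(x-2^{-s}y_j')*(\eta_{n-1}+\zeta_j')=(r-2^{-s}y_j'*\zeta_j')+x*\zeta_j'-2^{-s}y_j'*\eta_{n-1}.
$$
The first term has norm at most $\frac14\norm r_E<\varepsilon_i2^{-m}4^{-s-1}$, and the other two tend to $0$ in $E$ as $j\to\infty$. Each remaining inequality in (1) and (2) has the form $\norm{f*\eta_n}_E<\gamma$, where $f\in L^1(\G)$ does not depend on $j$ and $\norm{f*\eta_{n-1}}_E<\gamma$. It holds for large $j$ because $\norm{f*\zeta_j'}_E\to0$. This proves the claim and completes the recursion.

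By (3), the supports of $\eta_0,\zeta_1,\zeta_2,\dots$ are pairwise disjoint and form a locally finite family, and these functions are uniformly bounded. Hence
$$
\eta=\eta_0+\sum_{n\geq1}\zeta_n
$$
is a nonzero bounded continuous function, and $\eta_n\to\eta$ pointwise and boundedly.

\emph{(a)} As $n\to\infty$, we have $s_n(m,i)\to\infty$ and $x^{(n)}_{m,i}\to x_{m,i}$ in $L^1(\G)$. By dominated convergence, $x^{(n)}_{m,i}*\eta_n\to x_{m,i}*\eta$ pointwise. By (2), the same functions tend to $0$ uniformly.

\emph{(b)} For $n\geq l$, condition (4) gives $\norm{y_n\cdot z}\le2^{-n}\norm z+2\norm{z-u_l\cdot z}$. Letting $n\to\infty$ and then $l\to\infty$, we get $y_n\cdot z\to0$.

\emph{(c)} For $N\geq1$, let $T$ be the column operator with entries $\pi(y_1),\dots,\pi(y_N)$. The entries of $TT^*$ are the operators $\pi(y_n*y_l^*)$. They have norm at most $4$ on the diagonal and, by (4), at most $2^{-\max\{n,l\}}$ off the diagonal. The norms in the $n$-th row, and in the $n$-th column, therefore add up to at most $4+n2^{-n}\le5$. Schur's test gives $\norm T^2\le5$ for every $N$.

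\emph{(d)} We have $\norm{\zeta_n}_p\le\norm{\zeta_n}_X\le\norm{\zeta_n}_E$. Since the supports are disjoint, (3) gives
$$
\norm\eta_p^p\le\norm{\eta_0}_p^p+(2k)^p\sum_{m,i,s}\varepsilon_i^p\,2^{-p(m+s)}<\infty.
$$
Also $\norm{\zeta_n}_\infty\to0$, so $\eta\in C_0(\G)$.
\end{proof}

\begin{cor}\label{ideal}
The algebra $L^1(\G)$ has a proper, closed, strongly dense left ideal.
\end{cor}

\begin{proof}
Apply Proposition \ref{construction} with $\varepsilon_i=1$ for all $i$, and put
$$
L=\{f\in L^1(\G)\mid f*\eta=0\}.
$$
This is a closed left ideal. It is proper because $u_m*\eta\to\eta$ pointwise and $\eta\neq0$. Let $z$ be a vector of a $\G$-module and fix $m$. By \eqref{relations} and Proposition \ref{construction}\emph{(b)},
$$
\norm{c_mu_m\cdot z-x_{m,i}\cdot z}\le2\sup_{s\geq0}\norm{y_{m,i,s}\cdot z}\longrightarrow0\qquad\text{as }i\to\infty.
$$
Since $x_{m,i}\in L$, we get $u_m\cdot z\in\overline{L\cdot z}$ for every $m$, and hence $z\in\overline{L\cdot z}$.
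\end{proof}

We now return to an arbitrary locally compact group $\G$.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\G$ is SIN. Then \emph{(ii)} and \emph{(iv)} hold by Proposition \ref{positive}. For \emph{(iii)}, let $W$ be a subspace as in the statement and let $0\neq\varphi\in W$. For a suitable $f\in L^1(\G)$, the function $\psi=f*\varphi\in W$ is nonzero, and it satisfies $\norm{\delta_g*\psi-\psi}_\infty\to0$ as $g\to\e$. The two uniform structures of a SIN group coincide, so $\psi$ is uniformly continuous.

Suppose that $\G$ is not SIN. By Lemma \ref{reduction} and Corollary \ref{ideal}, $L^1(\G)$ has a proper, closed, strongly dense left ideal. Lemma \ref{strong} then shows that \emph{(ii)}, \emph{(iii)} and \emph{(iv)} all fail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two conditions are sufficient by Proposition \ref{positive}. Conversely, suppose that $\G$ has the one-sided Wiener property. Then $L^1(\G)$ is symmetric by Lemma \ref{symmetry}. Since continuous positive definite functions are uniformly continuous, condition \emph{(iii)} of Theorem \ref{main2} holds, so $\G$ is SIN.
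\end{proof}

\begin{rem}
Every nonzero weak$^*$-closed, left translation invariant subspace of $L^\infty(\G)$ contains a nonzero function $f*\varphi$, which is uniformly continuous on one side. Theorem \ref{main2} therefore strengthens the result of Milnes \cite{Mi90} that the bounded left and right uniformly continuous functions on a locally compact group coincide only if the group is SIN.
\end{rem}

\section{Some consequences}\label{cons}

\subsection{Translates of a single function}
In a unitary representation, the square summability in Proposition \ref{construction}\emph{(c)} allows the sizes $\varepsilon_i$ to tend to zero. This is what produces a decaying solution $\eta$.

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Proposition \ref{construction} with $\varepsilon_i=i^{-1/2}$. Then $\eta\in C_0(\G)$ and $\eta\in L^p(\G)$ for every $p>2$. Enumerate the functions $u_l*x_{m,i}$, with $l,m,i\geq1$, as $h_1,h_2,\dots$, and set
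$$
f=\sum_{n\geq1}\alpha_n\,h_n^**h_n,
$$
where the numbers $\alpha_n>0$ are so small that the series converges absolutely in $L^1(\G)$. Then $f=f^*$ and $f*\eta=0$.

Let $\pi$ be a unitary representation. The operator $\pi(f)$ is positive. If $\pi(f)z=0$, then $\pi(h_n)z=0$ for all $n$, and hence $\pi(x_{m,i})z=0$ for all $m$ and $i$. By \eqref{relations} and the Cauchy--Schwarz inequality,
$$
\frac{c_m^2}{i}\norm{\pi(u_m)z}^2=\Big\|\sum_{s\geq0}2^{-s}\pi(y_{m,i,s})z\Big\|^2\le\frac43\sum_{s\geq0}\norm{\pi(y_{m,i,s})z}^2.
$$
The right-hand side is summable over $i$ by Proposition \ref{construction}\emph{(c)}, while $\sum_i1/i=\infty$. Thus $\pi(u_m)z=0$ for every $m$, and $z=0$. This proves \emph{(a)} and \emph{(b)}.

Now let $\G$ be unimodular. Then $C_{\rm c}(\G)*L^1(\G)\subset C_0(\G)$, so each $h_n^**h_n$ lies in $C_0(\G)$. By decreasing the $\alpha_n$, we arrange that $f\in L^1(\G)\cap C_0(\G)$. Let $1\le q<\infty$ and let $p$ be the conjugate exponent. The map $\varphi\mapsto\check\varphi$ preserves $L^p(\G)$. So, by \eqref{duality} and the Hahn--Banach theorem, the left translates of $f$ span a dense subspace of $L^q(\G)$ if and only if the equation $f*\psi=0$ has no nonzero solution $\psi\in L^p(\G)$.

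If $q<2$, then $\eta$ is such a solution. If $q\geq2$ and $\psi$ is a solution, then $\psi*u_m\in L^p(\G)\cap L^\infty(\G)\subset L^2(\G)$ and $f*(\psi*u_m)=0$. Applying \emph{(a)} to the left regular representation gives $\psi*u_m=0$ for all $m$, so $\psi=0$.
\end{proof}

Theorem \ref{main} can also be put in the form in which Wiener stated his theorem.

\begin{cor}
For a second countable locally compact group $\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\G$ is a SIN group and $L^1(\G)$ is symmetric.
\item[(ii)] Whenever $f\in L^1(\G)$ and $\pi(f)$ is injective for every irreducible unitary representation $\pi$, the left translates of $f$ span a dense subspace of $L^1(\G)$.
\end{enumerate}
\end{cor}

\begin{proof}
A bounded positive functional $\omega$ annihilates a closed left ideal $L$ if and only if $\omega(x^**x)=0$ for all $x\in L$. Hence the functionals of this kind with norm at most $1$ form a weak$^*$-closed face of the set of all positive functionals of norm at most $1$. By the Krein--Milman theorem, this face is nonzero exactly when $L$ annihilates a nonzero vector of some irreducible unitary representation.

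If \emph{(i)} holds, Theorem \ref{main} and this observation give \emph{(ii)}. Conversely, assume \emph{(ii)} and let $L$ be a closed left ideal that is annihilated by no nonzero positive definite function. Choose a dense sequence $(x_n)$ in the unit ball of $L$ and put $f=\sum_n2^{-n}x_n^**x_n\in L$. Then $\pi(f)$ is injective for every irreducible $\pi$, so $L=L^1(\G)$. Thus $\G$ has the one-sided Wiener property, and Theorem \ref{main} gives \emph{(i)}.
\end{proof}

\subsection{Polynomial growth and nilpotent groups}
The algebra $L^1(\G)$ is symmetric when $\G$ is compactly generated of polynomial growth \cite{Lo01} and when $\G$ is nilpotent \cite{Lu79}. In these classes Theorem \ref{main} becomes a purely group-theoretic criterion.

\begin{cor}\label{growth}
Let $\G$ be either nilpotent or compactly generated of polynomial growth. Then $\G$ has the one-sided Wiener property if and only if it is a SIN group.
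\end{cor}

By the Freudenthal--Weil theorem, the connected SIN groups are the direct products of a vector group and a compact connected group. These groups have polynomial growth, so Theorem \ref{main} and Corollary \ref{growth} recover Leptin's characterization in the connected case.

\subsection{Totally disconnected groups}
Here the problem reduces entirely to discrete quotients.

\begin{cor}
A totally disconnected locally compact group $\G$ has the one-sided Wiener property if and only if its compact open normal subgroups $\K$ form a neighborhood basis at $\e$ and all the algebras $\ell^1(\G/\K)$ are symmetric.
\end{cor}

\begin{proof}
Suppose that $\G$ has the property. By van Dantzig's theorem, the compact open subgroups form a neighborhood basis at $\e$. Since $\G$ is SIN, the normal core of each of them is open. Moreover, $\ell^1(\G/\K)$ is a quotient of the symmetric Banach $^*$-algebra $L^1(\G)$, so it is symmetric.

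Conversely, the normalized indicator functions $m_\K$ form a central approximate identity, so a proper closed left ideal $L$ misses one of them. Then $m_\K*L\subset L$ is a proper left ideal of the unital symmetric algebra $m_\K*L^1(\G)\cong\ell^1(\G/\K)$, and it is annihilated by a state $\omega$. The nonzero positive functional $f\mapsto\omega(m_\K*f)$ annihilates $L$.
\end{proof}

\begin{ex}
Fell's group $\mathbb Q_p\rtimes\mathbb Z_p^\times$ satisfies the two-sided Tauberian theorem in its strongest form, since its group algebra has spectral synthesis \cite[Example 3.1]{FKS}. It is not SIN, because conjugating $(0,a)$ by $(b,1)$ gives $((1-a)b,a)$. So Theorem \ref{main3} applies to it, and even two-sided spectral synthesis does not imply the one-sided Wiener property.
\end{ex}

\end{document}
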